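\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,tabularx,float,cite}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Second-Order Gaussian Images with Several Informed Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

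\begin{abstract}
A description read by several decoders must meet one distortion constraint for each of their observations. For a Gaussian source, the second-order cost of doing so has been known only when at most one decoder has side information. We determine it for any number of decoders with Gaussian observations of distinct qualities and arbitrarily correlated noises. The result covers every distortion vector of positive rate, including the boundaries at which a coding layer disappears, and has remainder $O(n^{2/5}\sqrt{\log n})$. The converse follows the posterior of a source cell along one path of improving observations. A martingale recovers the layers of an arbitrary code from this path, although the intermediate posteriors are far from Gaussian. We obtain matching second-order rates for Heegard--Berger coding, multistage refinement, and common reconstruction. In particular, the problem of two noisy reconstruction stages left open by Cao is solved.
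\end{abstract}

\section{Introduction}
In the Heegard--Berger problem~\cite{heegard}, one encoder describes a source to decoders that hold different noisy observations of it. The description divides the source space into cells. The successful mass of the resulting image is the probability that all decoders reconstruct within their distortion levels. For a Gaussian source, the first-order rate is known for any number of decoders~\cite{tian}.

Allowing a fixed error probability produces a correction of order $\sqrt n$. Cao~\cite[Sec.~VII-D]{cao} identified it for two decoders, one of which has no side information, when both distortion constraints are strictly active. For two noisy decoders that work gives only an outer bound and lists the problem as open~\cite[Sec.~XI-C and Table~IV]{cao}.

A second informed decoder causes two difficulties. The existing converse shows that the informed decoder's posterior is close to a Gaussian law in relative entropy. This fails at the weaker of two informed decoders, because the message contains a linear number of nats intended for the stronger one. In addition, the joint error depends on inner products between the residuals of different decoders, and an arbitrary code does not specify such residuals.

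We embed all observations in one Gaussian path and follow the logarithm of the posterior density along it. The reconstructions bound the increments of this process, while the message size bounds its initial value. At the optimal rate these bounds determine the process to within $O(\sqrt{n\log n})$. This forces a linear correction of the posterior mean to be nearly constant between consecutive decoders. Its values supply the missing residuals.

\subsection{Contributions}
\begin{enumerate}
\item We evaluate the Gaussian distortion image with $K$ decoders, nested budgets, and any joint noise covariance (Theorem~\ref{thm:main}). For one common message this gives
\[
 \log M^*(n,\eps)=nR_K+\sqrt n\,F^{-1}(1-\eps)+O\bigl(n^{2/5}\sqrt{\log n}\bigr),
\]
where $F$ is the explicit Gaussian profile in \eqref{eq:profile}. The polynomial remainder also improves the $o(\sqrt n)$ term in the known cases, including Wyner--Ziv coding.
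\item We include the critical distortion levels at which a layer has zero rate. At the boundary excluded in~\cite{cao}, the coefficient is strictly larger than its limits from both sides (Corollary~\ref{cor:boundary}).
\item We obtain the second-order region of multistage refinement, and that of common reconstruction with several noisy decoders (Corollary~\ref{cor:sr} and Theorem~\ref{thm:cr}).
\end{enumerate}

\subsection{Relation to existing methods}
The first-order theory of refinement with degraded side information is due to Steinberg and Merhav~\cite{sm} and Tian and Diggavi~\cite{tian}. Common reconstruction is studied in~\cite{steinberg,ahmadi}. Second-order profiles in which the encoder allocates thresholds after seeing the source appear in Li and Li~\cite{lili}, and Zhou~\cite{zhou} proved the exact discrete Wyner--Ziv result. Xu and Zhou~\cite{xuzhou} solved the Gaussian Wyner--Ziv problem; we refer to their theorem in the form recorded in~\cite[Sec.~X-B]{cao}.

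We take four ideas from~\cite{xuzhou,cao}: references centered at reconstructions, a vanishing improvement of the observation, linearization of a likelihood by the Poincar\'e inequality, and source-dependent shell codes. We do not need their list repair or sampled description. Instead we use conditional concentration of likelihoods, as Fong and Tan~\cite{fongtan} did for the broadcast strong converse. Tan's second-order broadcast converse~\cite{tan} treats two receivers through an auxiliary partition, which is a different route.

The observation path is the one underlying stochastic localization~\cite{eldan,eam}. The monotonicity in \eqref{eq:martingale} is a form of the single-crossing property of the minimum mean-square error~\cite{gwsv}. Bustin and Shamai~\cite{bustin} describe the piecewise behavior of this error for superposition codes at first order. The new steps here are the recovery of all layers of an arbitrary code at second-order precision, and the derivation of separate information and distortion constraints for every decoder.

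\subsection{Organization}
Section~\ref{sec:model} defines the experiment. Sections~\ref{sec:path} and~\ref{sec:image} develop the posterior method and the image theorem. The applications in Table~\ref{tab:scope} are given in Section~\ref{sec:apps} and compared with earlier results in Section~\ref{sec:compare}. The longer proofs are in the appendices.

\begin{table}[H]
\centering\small
\caption{Gaussian models and their second-order status.}\label{tab:scope}
\begin{tabularx}{\textwidth}{@{}*{3}{>{\raggedright\arraybackslash}X}@{}}
\toprule Model & Earlier result & Present result\\ \midrule
One informed decoder, with or without an uninformed one & Strictly active case; remainder $o(\sqrt n)$~\cite{xuzhou,cao} & Critical case included; polynomial remainder\\
Two or more informed decoders & Outer bound for two~\cite{cao} & Exact rate and refinement region\\
Common reconstruction with several informed decoders & Unevaluated converse for two~\cite{cao} & Exact profile\\
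\bottomrule
\end{tabularx}
\end{table}

\section{Multilevel Image Experiments and a Two-Level Reference}\label{sec:model}
\subsection{Operational conventions}
Logarithms are natural. The source is $X\sim\cN(0,\tau_0^{-1}I_n)$. Decoder $k\in\{1,\ldots,K\}$ observes
\begin{equation}
 Y_k=s_kX+Z_k,\qquad 0\le s_1<\cdots<s_K.\label{eq:model}
\end{equation}
The vectors $(Z_{1,i},\ldots,Z_{K,i})$, $i\le n$, are iid $\cN(0,\Sigma)$ and independent of $X$. Here $\Sigma$ is any covariance matrix with $\Sigma_{kk}=s_k$. Thus $Y_k/s_k$ has noise variance $1/s_k$, and $s_1=0$ means that decoder $1$ is uninformed. Physical degradation corresponds to $\Sigma_{kl}=\min\{s_k,s_l\}$. We put $s_0=0$ and $s_{K+1}=s_K+1$.

Fix a set of stages $\cS\subseteq\{1,\ldots,K\}$ with $K\in\cS$. A \emph{nested image} consists of measurable maps $f_1,\ldots,f_K$ on $\R^n$ and reconstructions $v_k=v_k(f_k(X),Y_k)$. Each $f_k$ with $k<K$ is a function of $f_{k+1}$, and $f_\kappa$ takes at most $M_\kappa$ values for $\kappa\in\cS$. For distortion levels $D_k>0$, let
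\[
 \cI_n(M)=\sup\Pr\{\|X-v_k\|^2\le nD_k\text{ for all }k\},
\]
the supremum being over nested images. The choice $\cS=\{K\}$ is the Heegard--Berger problem.

Define $\tau_k=\max\{\tau_{k-1},D_k^{-1}-s_k\}$ and
\begin{equation}
 r_k=\frac12\log\frac{\tau_k+s_k}{\tau_{k-1}+s_k},\qquad
 R_k=\sum_{j\le k}r_j,\qquad
 L_\kappa=\frac{\log M_\kappa-nR_\kappa}{\sqrt n}.\label{eq:rates}
\end{equation}
Decoder $k$ is \emph{active}, \emph{critical}, or \emph{slack} according as $D_k^{-1}-s_k$ is greater than, equal to, or less than $\tau_{k-1}$. A \emph{level} is a maximal set of indices in $\{0,\ldots,K\}$ sharing one value of $\tau$. We use the scales
\[
 \Delta=\sqrt{n\log n},\qquad t=n^{-1/5},\qquad \eta=n^{-1/10}\sqrt{\log n},
 \qquad\text{so that }\ \eta\sqrt n=\sqrt t\,\Delta .
\]
The offsets $L$ range over a fixed compact set and $n$ is large. Positive constants $c,C$ depend only on that set and the model. An estimate is \emph{likely} if it fails with probability at most $n^{-3}$.

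Five standard results are used. Below, $W$ is standard Brownian motion in $\R^n$.
\begin{itemize}
\item \emph{Poincar\'e and concentration}~\cite{ledoux}: $\Var\chi(W_s)\le s\E\|\nabla\chi(W_s)\|^2$. If $\|\nabla\chi\|\le a$, then $\chi(W_s)$ deviates from its mean by more than $r$ with probability at most $2e^{-r^2/(2sa^2)}$.
\item \emph{Maximal correlation}~\cite{gebelein}: for $0<\sigma<\sigma'$, functions of $W_\sigma$ and $W_{\sigma'}$ have correlation at most $\sqrt{\sigma/\sigma'}$. Hence $(1-\sigma/\sigma')\Var\chi(W_\sigma)\le\E(\chi(W_\sigma)-\chi'(W_{\sigma'}))^2$.
\item \emph{I--MMSE}~\cite{immse}: for bounded $V$ independent of $W$, the derivative of $I(V;sV+W_s)$ is $\frac12\E\|V-\E[V\mid sV+W_s]\|^2$.
\item \emph{Berry--Esseen}~\cite{bentkus}: for normalized sums of $n$ iid centered vectors with a fixed law and finite third moments, the Gaussian approximation has error $O(n^{-1/2})$ uniformly over convex sets. A singular covariance is handled on its range.
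\item \emph{Pr\'ekopa's theorem}~\cite{prekopa}: Gaussian measures, and marginals of log-concave functions, are log-concave.
\end{itemize}

\subsection{Intuitive proof outline and key insights}
In a layered code, an observer whose signal-to-noise ratio lies between $s_j$ and $s_{j+1}$ knows the first $j$ layers. The labels of later layers reduce its uncertainty without improving its estimate. We show that every code at the optimal rate has this behavior.

Inside each such interval, the posterior log-density then equals a function of the source plus an explicit quadratic function of the noise. Its increment across the interval gives a distortion constraint. Its increment across a short window around $s_k$ gives an information constraint. The source functions telescope to the message budget. Each constraint involves the noise of only one decoder, which is why the joint noise covariance may be arbitrary.

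\subsection{The reference case of one uninformed decoder}
The following known result is the special case that we extend. It is not used in the proofs.
\begin{lemma}[Two-level image {\cite[Sec.~VII-D]{cao}}]\label{lem:cao}
Let $K=2$, $\cS=\{2\}$, $s_1=0$, and let both decoders be active. Put $\theta=s_2/(\tau_1+s_2)$ and $\vartheta=s_2D_2$. Let $G\sim\cN(0,1/2)$, and let $(J,B)$ be an independent centered Gaussian pair with
\[
 \Var J=(\theta-\vartheta)-\tfrac12(\theta-\vartheta)^2,\qquad
 \Var B=\vartheta-\tfrac12\vartheta^2,\qquad
 \Cov(J,B)=-\tfrac12\vartheta(\theta-\vartheta).
\]
If $L_2\to L$, then $\cI_n(M)\to\E\sup_z\Pr\{J\le L-G-z,\ B\le z\mid G\}$.
\end{lemma}

\section{Posterior Paths and Reconstruction References}\label{sec:path}
Fix a nested image. This section uses only the ordering $\tau_0\le\cdots\le\tau_K$ and the definitions \eqref{eq:rates}. Put $v_0=0$ and
\[
 e_k=\tfrac12\bigl[(\tau_k+s_k)^2\|X-v_k\|^2-n(\tau_k+s_k)\bigr]\quad(0\le k\le K),
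 \qquad \beta_0(X)=-e_0/\sqrt n .
\]
For a decoder that is not slack, the distortion constraint is $e_k\le0$. Fix a large constant $C_0$, and call decoder $k$ \emph{accurate} when $e_k\le C_0\Delta$. Suppose that a measurable set $\cG\subseteq\R^n$ satisfies
\begin{equation}
 \Pr\{X\in\cG\}\ge\frac1n,\qquad |e_0|\le C_0\Delta\text{ on }\cG,\qquad
 \Pr\{e_k\le C_0\Delta\mid X=x\}\ge\frac1n\quad(x\in\cG,\ k\le K).\label{eq:good}
\end{equation}
Write $\tP,\tE$ for probability and expectation when the source is conditioned on $\cG$. The noises keep their law, and $\|X\|\le C\sqrt n$.

\subsection{References along one observation path}
Let $W$ be independent of $X$ and put $Y(s)=sX+W_s$. In this section decoder $k$ is given $Y(s_k)$, which preserves the law of $(X,Y_k)$. Fix $\kappa\in\cS$ and let $\cF_s$ be generated by $f_\kappa(X)$ and $(Y(r))_{r\le s}$. On the part of the cell lying in $\cG$, the posterior density of $X$ given $\cF_s$ is proportional to
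\[
 \exp\{\ip{Y(s)}x-(\tau_0+s)\|x\|^2/2\}.
\]
Let $m_s$ be its mean, and let $\ell_s$ be the logarithm of this density at $X$. For fixed $X$, the variable $\ell_s$ is a smooth function of $W_s$, with
\begin{equation}
 \nabla\ell_s=X-m_s,\qquad \|\nabla\ell_s\|\le C\sqrt n.\label{eq:gradient}
\end{equation}

A \emph{reference} is a triple $(\tau,u,v)$ with $\tau>0$, $u\ge0$, and $v$ an $\cF_u$-measurable vector. For $s\ge u$ define
\[
 \xi_s=(\tau+u)(X-v)-(W_s-W_u),\qquad Q_s=\tfrac12[\|\xi_s\|^2-n(\tau+s)],
\]
\[
 \psi_\tau(s)=\frac n2\log\frac{\tau+s}{2\pi e},\qquad
 \lambda_s=\psi_\tau(s)-\frac{Q_s}{\tau+s}.
\]
The reference of decoder $k\le\kappa$ is $(\tau_k,s_k,v_k)$, for which $Q_{s_k}=e_k$.

\begin{lemma}[Reference comparison]\label{lem:reference}
For $u\le s\le s'$, put $\Gamma=(\ell_{s'}-\lambda_{s'})-(\ell_s-\lambda_s)$. Then
\begin{equation}
 \tE e^{\lambda_s-\ell_s}\le1,\qquad \tE e^{\Gamma}\le1,\label{eq:reference}
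\end{equation}
and
\begin{equation}
 Q_{s'}-Q_s=-\ip{\xi_s}{W_{s'}-W_s}+\tfrac12\bigl[\|W_{s'}-W_s\|^2-n(s'-s)\bigr].\label{eq:increment}
\end{equation}
\end{lemma}
\begin{proof}
The quantity $e^{\lambda_s}$ is the density at $X$ of the Gaussian law with covariance $(\tau+s)^{-1}I_n$ and $\cF_s$-measurable mean $[(\tau+u)v+Y(s)-Y(u)]/(\tau+s)$. Integration against the true posterior gives the first bound. These Gaussian laws are the successive Bayes updates of $\cN(v,(\tau+u)^{-1}I_n)$. Therefore $e^\Gamma$ is a ratio of two conditional densities of $Y(s')-Y(s)$ given $\cF_s$, with the true one in the denominator. This gives the second bound. Expanding the square gives \eqref{eq:increment}.
\end{proof}
Suppose $\|\xi_s\|\le C\sqrt n$, and condition on $X$ and the path up to time $s$. By \eqref{eq:increment}, the bound $|Q_{s'}-Q_s|\le C\sqrt{s'-s}\,\Delta$ is then likely, and the mean of $|Q_{s'}-Q_s|$ is at most $C\sqrt n$.

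\subsection{Determining the posterior path}
Define
\[
 \Psi(s)=\psi_{\tau_j}(s)+n(R_\kappa-R_j)\quad(s_j\le s\le s_{j+1},\ 0\le j\le\kappa),
 \qquad d_s(X)=\tE[\ell_s\mid X]-\Psi(s),
\]
with $R_0=0$. The function $\Psi$ is continuous by \eqref{eq:rates}.

\begin{lemma}[Path localization]\label{lem:pin}
For every $s\in[0,s_{\kappa+1}]$, $\ \tE|\ell_s-\Psi(s)|\le C\Delta$.
\end{lemma}
\begin{proof}
Let $s_j\le s\le s'\le s_{j+1}$. Use the reference of decoder $j$ and put $z(x)=\tE[e^\Gamma\mid X=x]$. Condition on $X=x$. Decoder $j$ is accurate with probability at least $1/n$, whereas $\Gamma>\log(2nz(x))$ has probability at most $1/(2n)$. By \eqref{eq:gradient}, it is likely that $\ell_s$ and $\ell_{s'}$ are within $C\Delta$ of their conditional means. On accuracy it is likely that $Q_s$ and $Q_{s'}$ are within $C\Delta$ of $e_j$.

Some outcome therefore has all these properties. At that outcome,
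\[
 \lambda_{s'}-\lambda_s\le\Psi(s')-\Psi(s)
 +e_j\Bigl(\frac1{\tau_j+s}-\frac1{\tau_j+s'}\Bigr)+C\Delta
 \le\Psi(s')-\Psi(s)+C\Delta .
\]
Thus $d_{s'}(x)-d_s(x)\le C\Delta+\log z(x)$. Since $\tE(\log z)_+\le\tE z\le1$,
\begin{equation}
 \tE(d_{s'}-d_s)_+\le C\Delta.\label{eq:chain}
\end{equation}
Apply the same argument to $\lambda_s-\ell_s$, with decoder $\kappa$ and $s=s_{\kappa+1}$. On accuracy, $\lambda_s\ge\Psi(s)-C\Delta$ is likely. Hence $\tE(d_{s_{\kappa+1}})_-\le C\Delta$.

At time zero, $\ell_0=\psi_{\tau_0}(0)-e_0/\tau_0+\Theta$. Here $e^{-\Theta}$ is the original probability of the part of the cell lying in $\cG$. There are at most $M_\kappa$ cells, so
\begin{equation}
 \tP\{\Theta>\log M_\kappa+r\}\le ne^{-r}.\label{eq:count}
\end{equation}
It follows that $\tE(d_0)_+\le C\Delta$. Summing \eqref{eq:chain} forward from $0$ and backward from $s_{\kappa+1}$ gives $\tE|d_s|\le C\Delta$. Finally, $\Var(\ell_s\mid X)\le Cn$ by \eqref{eq:gradient}.
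\end{proof}

\subsection{Recovering the layers of an arbitrary code}
For $1\le j\le K$, let $\sigma_j<\sigma_j'$ be the trisection points of $[s_j,s_{j+1}]$. For $s$ inside this interval put $A_s=(\tau_j+s)(X-m_s)$. For vectors $w=(w_0,\ldots,w_K)$ define
\[
 N_j(s)=\tfrac12\bigl[\|W_s\|^2-ns-2\tau_j\ip{w_j}{W_s}\bigr],\qquad
 \delta(w)=\max_{i,j}\Bigl|\frac{\ip{w_i}{w_j}}n-\frac1{\max\{\tau_i,\tau_j\}}\Bigr|.
\]

\begin{lemma}[Source-measurable residuals]\label{lem:layers}
There are measurable functions $w_j=w_j(X)$, equal within each level, with $w_0=X$, $\|w_j\|\le C\sqrt n$, and $\tE\delta(w)\le C\sqrt{\Delta/n}$. They do not depend on $\kappa$ and have the following properties for every $\kappa\in\cS$ and $1\le j\le\kappa$. If $s\in(s_j,s_{j+1})$ is at distance $a$ from the nearer endpoint, then
\begin{align}
 A_s&=\tau_jw_j-W_s+\zeta_s,&\tE\|\zeta_s\|^2&\le C\Delta/a,\label{eq:residual}\\
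 \ell_s&=\Psi(s)+d_s(X)-\frac{N_j(s)}{\tau_j+s}+\rho_s,&\tE\rho_s^2&\le C\Delta/a.\label{eq:expansion}
\end{align}
Moreover,
\begin{equation}
 \tE\bigl|\|A_{\sigma_j}\|^2-n(\tau_j+\sigma_j)\bigr|\le C\Delta.\label{eq:energy}
\end{equation}
\end{lemma}
\begin{proof}
\emph{A martingale.} Write $\tau=\tau_j$. Throughout the level of $j$ define
\[
 U_s=\tE[\tau X-W_s\mid\cF_s]=(\tau+s)m_s-Y(s),\qquad
 g(s)=\tE\|A_s\|^2-n(\tau+s).
\]
The process $U$ is a martingale, and $\tau X-W_s=U_s+A_s$ is an orthogonal decomposition. Hence, for $s\le s'$,
\begin{equation}
 \tE\|U_s\|^2=\tau^2\tE\|X\|^2-n\tau-g(s),\qquad
 \tE\|U_{s'}-U_s\|^2=g(s)-g(s').\label{eq:martingale}
\end{equation}
In particular, $g$ is nonincreasing. Apply I--MMSE within each cell and use Lemma~\ref{lem:pin}. For $s,s'\in[s_j,s_{j+1}]$ this gives
\[
 \Bigl|\int_s^{s'}\frac{g(r)}{(\tau+r)^2}\,dr\Bigr|
 =2\bigl|\tE[\ell_{s'}-\Psi(s')]-\tE[\ell_s-\Psi(s)]\bigr|\le C\Delta .
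\]
Using the intervals $[s-a,s]$ and $[s,s+a]$, monotonicity yields $|g(s)|\le C\Delta/a$.

\emph{The residuals.} We have $\zeta_s=\tau(X-w_j)-U_s$. On the level of $0$ take $w_j=X$. The first identity in \eqref{eq:martingale} and the bound on $e_0$ then prove \eqref{eq:residual}.

On any other level, let $i$ be the first index and put $\sigma=\sigma_i$, $\sigma'=\sigma_i'$. A superscript indicates the stage whose message is used. Define
\[
 w_j=X-\tau^{-1}\tE[U^K_\sigma\mid X].
\]
This has norm at most $C\sqrt n$. Given $X$, the vectors $U^K_\sigma$ and $U^K_{\sigma'}$ are functions of $W_\sigma$ and $W_{\sigma'}$. Maximal correlation, applied to each coordinate, gives
\[
 \tE\|U^K_\sigma-\tE[U^K_\sigma\mid X]\|^2\le C\,\tE\|U^K_{\sigma'}-U^K_\sigma\|^2\le C\Delta .
\]
Since $f_\kappa$ is a function of $f_K$, orthogonality gives $\tE\|U^K_\sigma-U^\kappa_\sigma\|^2=g^\kappa(\sigma)-g^K(\sigma)\le C\Delta$. Also $\tE\|U^\kappa_s-U^\kappa_\sigma\|^2\le C\Delta/a$ by \eqref{eq:martingale}. These three estimates prove \eqref{eq:residual}.

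By \eqref{eq:gradient}, the gradient of $\ell_s+N_j(s)/(\tau+s)$ in $W_s$ is $\zeta_s/(\tau+s)$. As $N_j(s)$ is conditionally centered, the Poincar\'e inequality proves \eqref{eq:expansion}.

\emph{Energy.} Now put $\sigma=\sigma_j$ and $s'=s_{j+1}$, and use the reference $(\tau,\sigma,m_\sigma)$. Then $2Q_\sigma=\|A_\sigma\|^2-n(\tau+\sigma)$ has mean $g(\sigma)\le C\Delta$, and
\[
 \Bigl(\frac1{\tau+\sigma}-\frac1{\tau+s'}\Bigr)Q_\sigma
 =[\ell_{s'}-\Psi(s')]-[\ell_\sigma-\Psi(\sigma)]-\Gamma+\frac{Q_{s'}-Q_\sigma}{\tau+s'}.
\]
Lemmas~\ref{lem:reference} and~\ref{lem:pin} give $\tE\Gamma_+\le1$ and then $\tE(Q_\sigma)_-\le C\Delta$. This proves \eqref{eq:energy}.

\emph{Inner products.} Use $\kappa=K$. We have $\|\tau w_j-W_\sigma\|^2=\tau^2\|w_j\|^2+n\sigma+2N_j(\sigma)$ and $\|A_\sigma\|\le C\sqrt n$. Thus \eqref{eq:residual} and \eqref{eq:energy} give $\tE|\|w_j\|^2-n/\tau_j|\le C\sqrt{n\Delta}$. For $j=0$ this follows from \eqref{eq:good}.

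Put $\sigma'=\sigma_j'$ and let $H$ be any $\cF_\sigma$-measurable vector. The conditional mean $\ip H{m_{\sigma'}}$ estimates $\ip HX$ at least as well as $\ip H{Y(\sigma')-Y(\sigma)}/(\sigma'-\sigma)$ does. Consequently
\begin{equation}
 \tE\ip H{A_{\sigma'}}^2\le C\,\tE\|H\|^2.\label{eq:projection}
\end{equation}
For $i<j$ in different levels take $H=U_{\sigma_j}/\tau_j-U_{\sigma_i}/\tau_i$, omitting the last term if $\tau_i=\tau_0$. Then $\tE\|H\|^2\le Cn$ and $\tE\|H-(w_i-w_j)\|^2\le C\Delta$. Substitute \eqref{eq:residual} into \eqref{eq:projection} and use $\tE|\ip{w_i-w_j}{W_{\sigma'}}|\le C\sqrt n$. The result is $\tE|\ip{w_i-w_j}{w_j}|\le C\sqrt{n\Delta}$, which completes the bound on $\delta(w)$.
\end{proof}

\section{Multilevel Gaussian Distortion Images}\label{sec:image}
Assume in this section that no decoder is slack and that $R_\kappa>0$ for all $\kappa\in\cS$.

\subsection{The Gaussian profile}
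Let $(\Xi_{j,k})$, $0\le j\le K$, $1\le k\le K$, be a centered Gaussian array with
\begin{equation}
 \Cov(\Xi_{i,k},\Xi_{j,l})=\min\{\tau_i,\tau_j\}\Sigma_{kl}+\tfrac12\Sigma_{kl}^2 .\label{eq:cov}
\end{equation}
It is a Brownian motion with covariance $\Sigma$, sampled at the times $\tau_j$, plus an independent Gaussian vector. The information and distortion scores of decoder $k$ are
\begin{equation}
 J_k=\frac{\Xi_{k-1,k}}{\tau_{k-1}+s_k}-\frac{\Xi_{k,k}}{\tau_k+s_k},\qquad B_k=\Xi_{k,k}.\label{eq:scores}
\end{equation}
For $\beta_0\in\R$ and thresholds $\alpha,\beta\in\R^K$, define the cost
\begin{equation}
 \Lambda_\kappa=\sum_{k\le\kappa}\Bigl(\alpha_k+\frac{\beta_k}{\tau_k+s_k}-\frac{\beta_{k-1}}{\tau_{k-1}+s_k}\Bigr)
 =\sum_{k\le\kappa}(\alpha_k+\omega_k^\kappa\beta_k)-\frac{\beta_0}{\tau_0+s_1}.\label{eq:cost}
\end{equation}
The weights are positive: $\omega_k^\kappa=(\tau_k+s_k)^{-1}-(\tau_k+s_{k+1})^{-1}$ for $k<\kappa$, and $\omega_\kappa^\kappa=(\tau_\kappa+s_\kappa)^{-1}$. The thresholds are \emph{admissible at $(L,\beta_0)$} if
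\[
 \Lambda_\kappa\le L_\kappa\quad(\kappa\in\cS),\qquad
 \beta_k\ge\beta_{k-1}\quad\text{whenever }\tau_k=\tau_{k-1}.
\]
With componentwise inequalities, put
\begin{equation}
 h(L,\beta_0)=\sup_{\text{admissible }(\alpha,\beta)}\Pr\{J\le\alpha,\ B\le\beta\},\qquad
 F(L)=\E h(L,G_0),\quad G_0\sim\cN(0,\tau_0^2/2).\label{eq:profile}
\end{equation}

\begin{lemma}[Regularity of the profile]\label{lem:profile}
The functions $h$ and $F$ are log-concave, and $F$ is nondecreasing and locally Lipschitz. For each $L$, the map $z\mapsto F(L+z\one)$ is an increasing bijection from $\R$ onto $(0,1)$ whose inverse is locally Lipschitz.
\end{lemma}
\begin{proof}
Gaussian orthant probabilities are log-concave in their thresholds, and the admissibility constraints are linear in $(L,\beta_0,\alpha,\beta)$. Hence $h$ is log-concave, and so is $F$ by Pr\'ekopa's theorem. Monotonicity is immediate.

Let $k_1$ be the first active decoder, so that $k_1\le\min\cS$. Choose $z$ with $\Pr\{J\le z\one,B\le z\one\}>1/2$. For $\beta_0\ge z$, take $\beta_k=\beta_0$ for $k<k_1$ and let all other thresholds equal $z$. Each cost is a constant minus $\beta_0/(\tau_0+s_{k_1})$. Thus $h(L,\beta_0)>1/2$ for large $\beta_0$, and $F>0$. Taking all thresholds equal and large shows that $F(L+z\one)\to1$ as $z\to\infty$.

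By \eqref{eq:cost}, $F(L)$ is at most the probability that the nondegenerate Gaussian variable $\sum_k(J_k+\omega_k^KB_k)-G_0/(\tau_0+s_1)$ does not exceed $L_K$. Hence $F<1$, and $F(L+z\one)\to0$ as $z\to-\infty$. Now $\log F$ is finite and concave, so it is locally Lipschitz. Along each line $L+z\one$ it is negative and tends to zero. Its slope is therefore positive and nonincreasing.
\end{proof}
Log-concavity also shows that the superlevel sets of $h(L,\cdot)$ are intervals. The Berry--Esseen theorem then gives, under the original source law,
\begin{equation}
 |\E h(L,\beta_0(X))-F(L)|\le Cn^{-1/2}.\label{eq:sourceclt}
\end{equation}
The same bound holds if $\beta_0(X)$ is rounded to $n^{-1/2}\mathbb Z$.

\subsection{Finite-block scores and source-measurable thresholds}
For vectors $w_0,\ldots,w_K$ and the original noises, define
\[
 \Xi^w_{j,k}=\frac{\|Z_k\|^2-ns_k-2\tau_j\ip{w_j}{Z_k}}{2\sqrt n},
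\]
and form $J^w,B^w$ as in \eqref{eq:scores}.

\begin{lemma}[Gaussian comparison]\label{lem:clt}
Let $w$ be deterministic and equal within each level, and put $\gamma=Cn^{-1/2}\log n$. For all thresholds,
\[
 \Pr\{J^w\le\alpha,B^w\le\beta\}\le\Pr\{J\le\alpha+\gamma\one,B\le\beta+\gamma\one\}+C(\delta(w)+n^{-1/2}).
\]
The same bound holds with $(J^w,B^w)$ and $(J,B)$ exchanged.
\end{lemma}
\begin{proof}
Write the $Z_k$ as fixed linear combinations of $K$ independent standard Gaussian vectors. Take one $w_j$ from each level. Their inner products with each standard vector, divided by $\sqrt n$, are Gaussian with the normalized Gram matrix as covariance. The matrix $(1/\max\{\tau_i,\tau_j\})$ over distinct levels is positive definite. By Pinsker's inequality, replacing the Gram matrix by it costs at most $C\delta(w)$ in total variation.

Choose a subspace of dimension $K+1$ containing all $w_j$. Removing its contribution to $(\|Z_k\|^2-ns_k)/(2\sqrt n)$ and renormalizing changes this term by $O(n^{-1/2})\log n$, with likely probability. What remains is independent of the linear forms. It is a normalized sum of $n-K-1$ iid vectors with covariance $(\Sigma_{kl}^2/2)$. Condition on the linear forms and apply the Berry--Esseen theorem. The two covariances add to \eqref{eq:cov}.
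\end{proof}

\begin{proposition}[Source-measurable thresholds]\label{prop:thresholds}
Assume \eqref{eq:good} and let $w$ be given by Lemma~\ref{lem:layers}. There are measurable thresholds $\alpha(X),\beta(X)$ such that, with the original noises and outside an event of $\tP$-probability at most $C\eta$,
\begin{enumerate}
\item the thresholds are admissible at $(L+C\eta\one,\beta_0(X))$;
\item every accurate decoder $k\ge1$ satisfies
\[
 J^w_k\le\alpha_k(X),\qquad B^w_k\le\beta_k(X)+n^{-1/2}\max\{e_k,-C_0\Delta\}.
\]
\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{app:thresholds}.

\subsection{The image theorem}
\begin{theorem}[Multilevel Gaussian image]\label{thm:main}
In the model \eqref{eq:model}, suppose that no decoder is slack and $R_\kappa>0$ for all $\kappa\in\cS$. Uniformly over budgets whose offsets $L$ lie in a compact set,
\[
 \cI_n(M)=F(L)+O\bigl(n^{-1/10}\sqrt{\log n}\bigr).
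\]
\end{theorem}
\begin{proof}
For the converse, fix a nested image. Let $\cG$ consist of the sources with $|e_0|\le C_0\Delta$ and conditional success probability at least $2/n$. Success outside $\cG$ has probability at most $3/n$. If $\Pr\{X\in\cG\}<1/n$ there is nothing to prove. Otherwise \eqref{eq:good} holds.

On success every $e_k$ with $k\ge1$ is nonpositive. Proposition~\ref{prop:thresholds} therefore places success, up to $\tP$-probability $C\eta$, in the event that the thresholds are admissible and $J^w\le\alpha(X)$, $B^w\le\beta(X)$. Condition on $X$ and apply Lemma~\ref{lem:clt}. Since $\tE\delta(w)\le C\sqrt{\Delta/n}\le C\eta$,
\[
 \tP\{\text{success}\}\le\tE h(L+C\eta\one,\beta_0(X))+C\eta .
\]
Multiply by $\Pr\{X\in\cG\}$ and extend the expectation to all sources. Equation~\eqref{eq:sourceclt} gives $\cI_n(M)\le F(L+C\eta\one)+C\eta$.

Appendix~\ref{app:construction} constructs an image with successful mass at least $F(L-C\eta\one)-C\eta$. The local Lipschitz property of $F$ finishes the proof.
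\end{proof}

\section{Tight Second-Order Rate Applications}\label{sec:apps}
\subsection{Gaussian Heegard--Berger coding with any number of decoders}
Let $M^*(n,\eps)$ be the smallest size of a common message for which all $K$ distortion constraints hold together with probability at least $1-\eps$.

\begin{corollary}[Heegard--Berger rate]\label{cor:hb}
Let $D_1,\ldots,D_K>0$ be arbitrary with $R_K>0$. Delete the slack decoders, and let $F$ be the single-stage profile of those remaining. For $0<\eps<1$,
\[
 \log M^*(n,\eps)=nR_K+\sqrt n\,F^{-1}(1-\eps)+O\bigl(n^{2/5}\sqrt{\log n}\bigr).
\]
\end{corollary}
\begin{proof}
Deleting slack decoders changes neither $R_K$ nor the remaining $\tau_k$, and cannot decrease the success probability. Appendix~\ref{app:construction} shows that the construction serves the deleted decoders at an additional error $O(1/n)$. Apply Theorem~\ref{thm:main} at $F^{-1}(1-\eps)\pm C'\eta$. By Lemma~\ref{lem:profile}, a sufficiently large $C'$ makes the success probability lie strictly on the corresponding side of $1-\eps$.
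\end{proof}

For two active noisy decoders, let $G\sim\cN(0,\tau_0^2/[2(\tau_0+s_1)^2])$. The profile is the expectation over $G$ of the supremum of $\Pr\{J_1\le\alpha_1,B_1\le\beta_1,J_2\le\alpha_2,B_2\le\beta_2\}$ subject to
\begin{equation}
 \alpha_1+\alpha_2+\Bigl(D_1-\frac1{\tau_1+s_2}\Bigr)\beta_1+D_2\beta_2\le L-G.\label{eq:two}
\end{equation}

\subsection{Multistage refinement}
Suppose a new message is sent at each stage in $\cS$. Decoder $k$ receives the messages up to the first stage $\kappa\ge k$, and $M_\kappa$ is the product of their alphabet sizes. Call $L$ achievable if there are codes with $\log M_\kappa\le nR_\kappa+\sqrt nL_\kappa+o(\sqrt n)$ for all $\kappa\in\cS$ and limiting upper error probability at most $\eps$.

\begin{corollary}[Refinement region]\label{cor:sr}
Under the hypotheses of Theorem~\ref{thm:main}, the achievable offsets form the closed convex set $\{L:F(L)\ge1-\eps\}$.
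\end{corollary}
\begin{proof}
Every such code is a nested image. Conversely, the messages in Appendix~\ref{app:construction} are prefixes of one binary string, which can be cut into stage messages. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:profile}.
\end{proof}
For two active noisy stages, one uses \eqref{eq:two} with $L=L_2$ and adds the constraint $\alpha_1+D_1\beta_1\le L_1-G$.

\subsection{Common reconstruction}
Suppose the encoder also selects vectors $\hat x_k(X)$. Decoder $k$ now succeeds if its output equals $\hat x_k(X)$ and $\|X-\hat x_k(X)\|^2\le nD_k$. Let $\cI_n^{\rm CR}(M)$ be the optimal probability of joint success. Assume $\tau_0^{-1}>D_1>\cdots>D_K>0$, and use $\tau_k=1/D_k$ in \eqref{eq:rates}, \eqref{eq:cov}, and \eqref{eq:scores}. With $G$ as in \eqref{eq:two}, define
\[
 F_{\rm CR}(L)=\E_G\sup\Bigl\{\Pr\{J\le\alpha\}:\ \sum_{k\le\kappa}\alpha_k\le L_\kappa-G\ \text{ for all }\kappa\in\cS\Bigr\}.
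\]
\begin{theorem}[Common reconstruction with noisy decoders]\label{thm:cr}
Uniformly for $L$ in a compact set,
\[
 \cI_n^{\rm CR}(M)=F_{\rm CR}(L)+O\bigl(n^{-1/10}\sqrt{\log n}\bigr).
\]
The rate expansion of Corollary~\ref{cor:hb} and the region of Corollary~\ref{cor:sr} hold with this profile.
\end{theorem}
The proof is in Appendix~\ref{app:cr}.

\section{Comparison with Known Gaussian Results}\label{sec:compare}
When $K=2$ and $s_1=0$, the scores $J_1,B_1$ vanish, so it is optimal to take $\alpha_1=\beta_1=0$. By \eqref{eq:cov}, $(J_2,D_2B_2)$ has the covariance in Lemma~\ref{lem:cao}. Theorem~\ref{thm:main} thus contains that lemma. For $K=1$, the same covariance formula holds with $\theta=s_1/(\tau_0+s_1)$ and $\vartheta=s_1D_1$, and the source variance is $(1-\theta)^2/2$. This is the profile of Xu and Zhou~\cite{xuzhou}.

The boundary of the two-level regime behaves differently.
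\begin{corollary}[Vanishing refinement layer]\label{cor:boundary}
Let $K=2$, $\cS=\{2\}$, $s_1=0$, $D_1<\tau_0^{-1}$, and $D_2^{-1}=D_1^{-1}+s_2$. Put $\theta=s_2D_2$. For independent $G\sim\cN(0,1/2)$ and $B\sim\cN(0,\theta-\theta^2/2)$,
\[
 F(L)=\Pr\{G+\max\{B,0\}\le L\}.
\]
\end{corollary}
\begin{proof}
Here $J_1=B_1=J_2=0$. Positive probability requires $\alpha_1,\alpha_2,\beta_1\ge0$, and admissibility requires $\beta_2\ge\beta_1$. The optimum is $\alpha_1=\alpha_2=\beta_1=0$ and $D_2\beta_2=L-G$, which is admissible exactly when $G\le L$. Finally, $D_2B_2$ has the law of $B$.
\end{proof}
For larger $D_2$ the profile is $\Pr\{G\le L\}$. As $D_2$ increases to the boundary, $\Var J_2\to0$ and the profile tends to $\Pr\{G+B\le L\}$. Both limits strictly exceed the boundary profile. The second-order coefficient therefore jumps upward at this single distortion level.

\section{Discussion and Conclusion}
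\subsection{What the posterior path supplies}
The converse never requires an intermediate posterior to be close to a Gaussian law. It needs only that its mean respond almost linearly to the observation, which follows from \eqref{eq:martingale}. Because one path contains all observation qualities, it also determines the inner products between the residuals of different decoders.

\subsection{Conclusions and remaining questions}
Layered shell codes with source-dependent thresholds are second-order optimal for the scalar Gaussian Heegard--Berger problem with distinct observation qualities. We do not claim that the exponent $2/5$ is sharp. It balances the noise in a window of length $t$ against the error in \eqref{eq:expansion}, and the true third-order term remains unknown. Decoders of equal quality, stages of zero cumulative rate, and vector sources are not covered.

\appendices
\section{Proof of the Threshold Proposition}\label{app:thresholds}
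We prove Proposition~\ref{prop:thresholds} first on the path of Section~\ref{sec:path}, with $Z_k=W_{s_k}$ and hence $\sqrt n\,\Xi^w_{j,k}=N_j(s_k)$. Call an estimate \emph{typical} if it fails with $\tP$-probability at most $C\eta$.

\subsection{Thresholds for one stage}
Fix $\kappa\in\cS$ and write $s_k^\pm=s_k\pm t$. Define the source functions
\[
 T_k^+=\frac{d_{s_k^+}}{\sqrt n}\ \ (1\le k\le\kappa),\qquad
 T_k^-=\frac{d_{s_k^-}}{\sqrt n}\ \ (2\le k\le\kappa),\qquad
 T_1^-=L_\kappa+\frac{\beta_0(X)}{\tau_0+s_1},\qquad T_{\kappa+1}^-=0,
\]
and put
\[
 \alpha_k^\kappa=T_k^--T_k^+,\qquad \beta_k^\kappa=(T_k^+-T_{k+1}^-)/\omega_k^\kappa .
\]
The sum in \eqref{eq:cost} telescopes, so these thresholds have cost exactly $L_\kappa$.

At the times used here, \eqref{eq:expansion} gives
\begin{equation}
 \tP\{|\rho_s|>\eta\sqrt n\}\le\frac{C\Delta}{t\eta^2n}\le C\eta.\label{eq:rho}
\end{equation}
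By \eqref{eq:reference}, it is typical that $\Gamma\le\eta\sqrt n$ for any fixed reference and pair of times. Gaussian tails also make the following bounds typical:
\begin{equation}
 |N_j(s_k)|\le C\Delta,\qquad
 \Bigl|\frac{N_j(s_k^\pm)}{\tau_j+s_k^\pm}-\frac{N_j(s_k)}{\tau_j+s_k}\Bigr|\le C\eta\sqrt n.\label{eq:Nshift}
\end{equation}

\subsection{Information constraints}
For any reference, an interval $[s,s']$ of length $t$ satisfies
\begin{equation}
 \ell_{s'}-\ell_s=\psi_\tau(s')-\psi_\tau(s)+\frac{t\,Q_s}{(\tau+s)(\tau+s')}-\frac{Q_{s'}-Q_s}{\tau+s'}+\Gamma.\label{eq:window}
\end{equation}
Let $1\le k\le\kappa$. On $[s_k,s_k^+]$ use the reference of decoder $k$. On accuracy, $Q_{s_k}\le C_0\Delta$ and $\|\xi_{s_k}\|\le C\sqrt n$. Hence it is typical that accuracy implies
\begin{equation}
 \ell_{s_k^+}-\Psi(s_k^+)\le\ell_{s_k}-\Psi(s_k)+C\eta\sqrt n.\label{eq:forward}
\end{equation}

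We next show that, typically,
\begin{equation}
 \ell_{s_k}-\Psi(s_k)\le\sqrt n\,T_k^--\frac{N_{k-1}(s_k)}{\tau_{k-1}+s_k}+C\eta\sqrt n.\label{eq:backward}
\end{equation}
For $k\ge2$, apply \eqref{eq:window} on $[s_k^-,s_k]$ with the reference $(\tau_{k-1},\sigma_{k-1},m_{\sigma_{k-1}})$. Equations~\eqref{eq:energy} and \eqref{eq:increment} give $\tE|Q_{s_k^-}|\le C\Delta$. Thus $t|Q_{s_k^-}|>\eta\sqrt n$ has probability at most $C\sqrt t\le C\eta$. Since $\|\xi_{s_k^-}\|\le C\sqrt n$ is likely, the increment of $Q$ is typically $O(\eta\sqrt n)$. Therefore $\ell-\Psi$ typically increases by at most $C\eta\sqrt n$ over this window. Substituting \eqref{eq:expansion} at $s_k^-$ and using \eqref{eq:rho}--\eqref{eq:Nshift} proves \eqref{eq:backward}.

For $k=1$, use the reference of decoder $0$ on $[0,s_1]$. Here $\ell_0-\lambda_0=\Theta$ and $Q_{s_1}=-\sqrt n\,\beta_0(X)+N_0(s_1)$. Equations~\eqref{eq:reference} and \eqref{eq:count} give \eqref{eq:backward} directly.

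Combine \eqref{eq:forward} and \eqref{eq:backward}, and substitute \eqref{eq:expansion} at $s_k^+$. It is typical that accuracy of decoder $k$ implies
\begin{equation}
 J_k^w\le\alpha_k^\kappa+C\eta.\label{eq:Jbound}
\end{equation}

\subsection{Distortion constraints}
Let $0\le k\le j\le\kappa$ with $j\ge1$ and $\tau_j=\tau_k=\tau$, so that $N_j=N_k$. Use the reference of decoder $k$. The quadratic increments of $Q$ and $N_k$ are identical. Thus, for $r\ge s_k$,
\[
 Q_r-N_k(r)=e_k-N_k(s_k)-\ip{\xi_{s_k}-\tau w_k+W_{s_k}}{W_r-W_{s_k}}.
\]
For $r\in(s_j,s_{j+1})$, equation~\eqref{eq:expansion} gives
\[
 \ell_r-\lambda_r=n(R_\kappa-R_j)+d_r+\rho_r+\frac{Q_r-N_k(r)}{\tau+r}.
\]
If $j<\kappa$, take $s=s_j^+$, $s'=s_{j+1}^-$, and $\omega'=(\tau+s)^{-1}-(\tau+s')^{-1}$. Then
\begin{equation}
 \Gamma=\omega'[N_k(s_k)-e_k]-\sqrt n\,(T_j^+-T_{j+1}^-)+\rho_{s'}-\rho_s+V,\label{eq:median}
\end{equation}
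where $V$ is a centered Gaussian variable conditionally on $(X,W_{s_k})$. If $j=\kappa$, the same identity holds for $\lambda_s-\ell_s$ in place of $\Gamma$, with $\omega'=(\tau+s)^{-1}$ and no term $\rho_{s'}$.

Consider the event
\[
 \mathcal A=\bigl\{\omega'[N_k(s_k)-e_k]>\sqrt n\,(T_j^+-T_{j+1}^-)+3\eta\sqrt n\bigr\}.
\]
It is determined by $(X,W_{s_k})$. Hence $\tP(\mathcal A,V\ge0)\ge\tP(\mathcal A)/2$, whatever the variance of $V$. On this intersection, the left side of \eqref{eq:median} or one of the $|\rho|$ terms exceeds $\eta\sqrt n$. Equations~\eqref{eq:reference} and \eqref{eq:rho} give $\tP(\mathcal A)\le C\eta$.

Outside $\mathcal A$ we may increase $e_k$ to $\bar e_k=\max\{e_k,-C_0\Delta\}$. On accuracy, $|N_k(s_k)-\bar e_k|\le C\Delta$ is typical. Also $|\omega'-\omega_j^\kappa|\le Ct$. It is therefore typical that accuracy implies
\begin{equation}
 [N_k(s_k)-\bar e_k]/\sqrt n\le\beta_j^\kappa+C\eta.\label{eq:Bbound}
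\end{equation}
Decoder $0$ is always accurate, and for $k=0$ the left side equals $\beta_0(X)$.

\subsection{Combining the stages and restoring the noises}
For a sufficiently large constant $C_1$, define
\[
 \alpha_k=C_1\eta+\min_{\kappa\in\cS,\ \kappa\ge k}\alpha_k^\kappa,\qquad
 \beta_k=C_1\eta+\min\{\beta_j^\kappa:\ \kappa\in\cS,\ k\le j\le\kappa,\ \tau_j=\tau_k\}.
\]
Positivity of the weights gives $\Lambda_\kappa\le L_\kappa+C\eta$ for every stage. If $k\ge2$ and $\tau_k=\tau_{k-1}$, the minimum defining $\beta_{k-1}$ is over a larger set, so $\beta_k\ge\beta_{k-1}$. If $\tau_1=\tau_0$, then $\beta_1\ge\beta_0(X)$ is typical by \eqref{eq:Bbound} with $k=0$. This proves the first assertion, which concerns $X$ alone.

Equations~\eqref{eq:Jbound} and \eqref{eq:Bbound} prove the second assertion on the path. For a given $k$, its failure is an event determined by $(X,Z_k)$. That event has the same probability under the original noises. A union bound over $k$ completes the proof.

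\section{Construction Attaining the Multilevel Image}\label{app:construction}
\subsection{Branches and layers}
Put $L'=L-C_2\eta\one$, with $C_2$ to be chosen. The encoder rounds $\beta_0(X)$ to a point $\beta_0\in n^{-1/2}\mathbb Z$ and sends it in a header. It gives up if $|\beta_0|>C\sqrt{\log n}$ or $h(L',\beta_0)\le2/n$. The header costs $O(\log n)$ nats.

For each remaining branch choose admissible $(\alpha,\beta)$ whose Gaussian probability is at least $h(L',\beta_0)-1/n$. This probability exceeds $1/n$, so every threshold is at least $-C\sqrt{\log n}$. The constraint on $\Lambda_K$ then makes every threshold $O(\sqrt{\log n})$. For a critical $k$ we have $J_k=0$, and hence $\alpha_k\ge0$. Define
\[
 \alpha_k'=\alpha_k+2\eta,\qquad \beta_k'=\beta_k+2k\eta,\qquad
 \nu_k=\frac1{\tau_k}-\frac{2\beta_k'}{\tau_k^2\sqrt n},\qquad \mu_k=\nu_{k-1}-\nu_k,
\]
including $k=0$ for $\beta_k'$ and $\nu_k$. For an active layer $\mu_k\ge c$. For a critical layer $c\eta/\sqrt n\le\mu_k\le C\Delta/n$. Also
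\begin{equation}
 \hat\tau_k:=1/\nu_k=\tau_k+2\beta_k'/\sqrt n+O(n^{-1}\log n).\label{eq:precision}
\end{equation}

Layer $k$ has $n_k=\lceil n^2(\nu_{k-1}/\nu_k)^{n/2}\rceil$ independent $\cN(0,\mu_kI_n)$ words. Each receives an independent uniform label from an alphabet of size $H_k$, the smallest power of two with
\[
 \log H_k\ge nr_k+\sqrt n\Bigl(\alpha_k'+\frac{\beta_k'}{\tau_k+s_k}-\frac{\beta_{k-1}'}{\tau_{k-1}+s_k}\Bigr).
\]
The right side is positive. The message $f_k$ consists of the header and the selected labels of layers $1,\ldots,k$. Its logarithmic size at stage $\kappa$ is at most $nR_\kappa+\sqrt n(L_\kappa'+C\eta)$, with $C$ independent of $C_2$. A large $C_2$ therefore meets every budget.

\subsection{Encoding}
Start with $w_0=X$, so that $\|w_0\|^2=n\nu_0+O(1)$. At layer $k$, select the first word $c_k$ satisfying
\[
 n\mu_k\le\|c_k\|^2\le(n+1)\mu_k,\qquad |\ip{c_k}{w_{k-1}}-n\mu_k|\le1,
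\]
and put $w_k=w_{k-1}-c_k$. Inductively, $\|w_k\|^2=n\nu_k+O(1)$.

The first condition has probability of order $n^{-1/2}$. Given the norm, the cosine $z$ between a word and $w_{k-1}$ has density at least $c\sqrt n(1-z^2)^{(n-3)/2}$. The second condition is an interval for $z$ of length at least $c/n$, on which $1-z^2=\nu_k/\nu_{k-1}+O(1/n)$. A word thus qualifies with probability between $cn^{-1}(\nu_k/\nu_{k-1})^{n/2}$ and $1/2$. The search fails with probability at most $e^{-cn}$.

The component of $c_k$ orthogonal to $w_{k-1}$ has a uniform direction. For $i<k$ it is consequently likely that
\[
 \ip{w_i}{w_k}=\frac{\nu_k}{\nu_{k-1}}\ip{w_i}{w_{k-1}}+O(\Delta).
\]
Induction gives $\ip{w_i}{w_k}=n\nu_k+O(\Delta)$, and hence $\delta(w)\le C\Delta/n$.

\subsection{Decoding}
Decoder $k$ recovers layers $j=1,\ldots,k$ in order. For $X'\sim\cN(u,\nu I_n)$ write $q(u,\nu)=\E_{X'}\exp\{\ip{Y_k}{X'}-s_k\|X'\|^2/2\}$. Given $u=c_1+\cdots+c_{j-1}$, the decoder seeks the unique word $c$ with the received label such that
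\[
 S(c):=\log\frac{q(u+c,\nu_j)}{q(u,\nu_{j-1})}\ge\log\frac{nn_j}{H_j}.
\]
For an independent $\cN(0,\mu_jI_n)$ word, $e^{S(c)}$ has mean one. Condition on the source, the noise, the earlier layers, and the index and value of the selected word. Every other word then has density at most twice its original density. By Markov's inequality, a wrong word with the right label passes with probability at most $2/n$.

Under the prior $\cN(X-w_j,\nu_jI_n)$, the posterior given $Y_k$ has precision $\hat\tau_j+s_k$ and estimation error $(\hat\tau_jw_j-Z_k)/(\hat\tau_j+s_k)$. It is likely that $\Xi^w_{j,k}=O(\sqrt{\log n})$ and
\begin{equation}
 \|\hat\tau_jw_j-Z_k\|^2=n(\hat\tau_j+s_k)+2\sqrt n\,\Xi^w_{j,k}+O(\log n).\label{eq:error}
\end{equation}
By Bayes' rule, $S(c_j)$ is the log-ratio of the priors of layers $j$ and $j-1$ at $X$, minus the log-ratio of their posteriors. The prior term is $\log n_j-O(\log n)$. The selected word therefore passes whenever
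\begin{equation}
 \frac n2\log\frac{\hat\tau_j+s_k}{\hat\tau_{j-1}+s_k}
 +\sqrt n\Bigl(\frac{\Xi^w_{j-1,k}}{\tau_{j-1}+s_k}-\frac{\Xi^w_{j,k}}{\tau_j+s_k}\Bigr)
 \le\log H_j-C\log n.\label{eq:pass}
\end{equation}
For $k=j$, equation~\eqref{eq:precision} shows that $J_j^w\le\alpha_j'-Cn^{-1/2}\log n$ suffices. For $k>j$ and an active layer, the first term in \eqref{eq:pass} is smaller by $cn$, so passing is likely. For a critical layer, the first term is nonincreasing in $s_k$. The second is a bounded multiple of $\ip{c_j}{Z_k}$, and it is likely that
\begin{equation}
 |\ip{c_j}{Z_k}|\le Cn^{1/4}(\log n)^{3/4}=o(\eta\sqrt n).\label{eq:critical}
\end{equation}
Since $\alpha_j'\ge2\eta$, passing is again likely.

Decoder $k$ outputs the posterior mean of layer $k$. By \eqref{eq:precision} and \eqref{eq:error}, its squared error is
\[
 nD_k+2D_k^2\sqrt n\,(B_k^w-\beta_k')+O(\log n).
\]

Replace each $w_j$ by the first residual in its level, and call the result $\bar w$. By \eqref{eq:critical}, it is likely that this changes all scores by $o(\eta)$. Outside an event of probability $O(1/n)$, success now follows from $J^{\bar w}\le\alpha+\eta\one$ and $B^{\bar w}\le\beta+\eta\one$. The noises are independent of $\bar w$. Lemma~\ref{lem:clt} thus gives conditional success probability at least $h(L',\beta_0)-C\eta$. Average over the source with \eqref{eq:sourceclt}, and fix codebooks that attain the average. The successful mass is at least $F(L')-C\eta$.

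Finally, suppose a slack decoder with parameters $(s,D)$ was deleted in Corollary~\ref{cor:hb}. Let $j\ge0$ be the last retained index preceding it. It decodes layers $1,\ldots,j$ by the argument for a stronger decoder. Its posterior mean has likely squared error $n/(\tau_j+s)+O(\Delta)$, which is less than $nD$.

\section{Agreed Reproductions with Several Noisy Decoders}\label{app:cr}
We prove Theorem~\ref{thm:cr}. The proof of Lemma~\ref{lem:profile} applies to $F_{\rm CR}$ after removing the distortion scores. For the direct part, use Appendix~\ref{app:construction} with $\beta_k=0$ for $k\ge1$, and let $\hat x_k=c_1+\cdots+c_k$. Since $\beta_k'\ge2\eta$, we have $\|w_k\|^2\le nD_k$. Only the information constraints remain, and they give $F_{\rm CR}(L)-C\eta$.

For the converse, define $\cG$ as in the proof of Theorem~\ref{thm:main}, using the present success event. On $\cG$, the vector $w_k'=X-\hat x_k(X)$ satisfies $\|w_k'\|^2\le n/\tau_k$. Let $\tilde x_k$ be the output of decoder $k$, replaced by zero if its norm exceeds $C\sqrt n$. This does not reduce success on $\cG$. Put
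\[
 v_k=\frac{\tau_k\tilde x_k+Y_k}{\tau_k+s_k},\qquad
 B_k'=\frac{\|Z_k\|^2-ns_k-2\tau_k\ip{w_k'}{Z_k}}{2\sqrt n}.
\]
Success of decoder $k$ implies $e_k\le\sqrt nB_k'$. For large $C_0$, the bound $\sqrt n|B_k'|\le C_0\Delta$ is likely given any source in $\cG$. Hence \eqref{eq:good} holds unless $\cG$ has probability below $1/n$, and Proposition~\ref{prop:thresholds} applies. On success it gives, outside $\tP$-probability $C\eta$,
\begin{equation}
 J^w_k\le\alpha_k(X),\qquad
 \beta_k(X)\ge B^w_k-B'_k=\tau_k\ip{w_k'-w_k}{Z_k}/\sqrt n.\label{eq:crbeta}
\end{equation}

It remains to compare $w_k'$ with $w_k$. Work on the path with $\kappa=K$, and write $\sigma=\sigma_k$ and $\sigma'=\sigma_k'$. The vector $H=\tau_k\tilde x_k-U_\sigma$ is $\cF_\sigma$-measurable, with $\tE\|H\|^2\le Cn$. The reference of decoder $k$ has $\xi_\sigma=A_\sigma-H$. Also $A_\sigma=A_{\sigma'}+(W_{\sigma'}-W_\sigma)+(U_{\sigma'}-U_\sigma)$. Expanding $\|\xi_\sigma\|^2$ therefore gives
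\[
 \tfrac12\|H\|^2\le\|\xi_\sigma\|^2-\|A_\sigma\|^2
 +2|\ip H{A_{\sigma'}}|+2|\ip H{W_{\sigma'}-W_\sigma}|+2\|U_{\sigma'}-U_\sigma\|^2.
\]
Let $E_k$ be the event that decoder $k$ is successful and accurate. On $E_k$, equation~\eqref{eq:increment} bounds the mean positive part of $\|\xi_\sigma\|^2-n(\tau_k+\sigma)$ by $C\Delta$. The other terms are controlled by \eqref{eq:energy}, \eqref{eq:projection}, and \eqref{eq:martingale}. Thus $\tE[\one_{E_k}\|H\|^2]\le C\Delta$. On $E_k$ we have $H=\tau_k(w_k-w_k')+\zeta_\sigma$, so
\[
 \tE[\one_{E_k}\|w_k-w_k'\|^2]\le C\Delta .
\]
This statement involves only $(X,Z_k)$ and holds for the original noises. By Markov's inequality, $\|w_k-w_k'\|^2\le tn$ on $E_k$ outside probability $C\eta$. For such sources it is likely that the last term in \eqref{eq:crbeta} is $O(\eta)$.

Up to $\tP$-probability $C\eta$, success consequently requires $\beta_k(X)\ge-C\eta$ for all $k\ge1$. Admissibility then gives
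\[
 \sum_{k\le\kappa}\alpha_k(X)\le L_\kappa+\frac{\beta_0(X)}{\tau_0+s_1}+C\eta\qquad(\kappa\in\cS).
\]
This condition depends on the source alone. Apply Lemma~\ref{lem:clt} to $J^w\le\alpha(X)$ and average as in the proof of Theorem~\ref{thm:main}. The successful mass is at most $F_{\rm CR}(L)+C\eta$. The rate and region statements follow as in Corollaries~\ref{cor:hb} and~\ref{cor:sr}.

\end{document}
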